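\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Oe}{\Omega^{\ext}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\ev}{\lambda_1^\alpha}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Div}{div}

\title[Exterior Robin eigenvalues without convexity]{The lowest Robin eigenvalue in exterior domains of hyperbolic spaces: sharp bounds without convexity}
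\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Robin Laplacian in the exterior of a bounded open set in hyperbolic space. Celentano, Krej\v{c}i\v{r}\'ik and Lotoreichik proved that geodesic disks maximise its lowest eigenvalue among convex planar domains with a given bound on the averaged curvature of the boundary. We remove all geometric and topological assumptions from this theorem, find the optimal bound for every positive value of the averaged curvature, and characterise equality. We then prove the three-dimensional analogue for all smooth sets, under a bound on the average of the positive part of the mean curvature. Its proof rests on a sharp capacitary inequality. In dimensions four and higher we obtain partial results, which include the inequality between the critical boundary parameters for star-shaped domains of positive mean curvature.
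\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Shape optimisation for the Robin Laplacian with a negative boundary parameter is sensitive to the dimension, to the constraint and to the class of competitors. For recent results on bounded domains we refer to \cite{Z26} in Euclidean space and to \cite{CL26} in hyperbolic space.

The problem on exterior domains was introduced by Krej\v{c}i\v{r}\'ik and Lotoreichik \cite{KL18,KL20}. In $\RR^2$, the exterior of a disk maximises the lowest eigenvalue among exteriors of simply-connected domains of given area or perimeter; see \cite{KL26} for the second eigenvalue. In $\RR^n$ with $n\ge3$ these constraints are no longer suitable, but the ball is optimal among convex sets with a given average of $H^{n-1}$, where $H$ is the mean curvature \cite{KL20}.

The hyperbolic plane was treated by Celentano, Krej\v{c}i\v{r}\'ik and Lotoreichik. Their main result \cite[Theorem~C]{CKL26} states, in the notation introduced below, that
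\begin{equation}\label{eq:CKL}
\ev(\Oe)\le\ev(B_R^\ext)\qquad\text{if $\Omega\subset\HH^2$ is convex and }\ \frac{2\pi+|\Omega|}{|\pO|}\le\coth R .
\end{equation}
The quotient is the averaged geodesic curvature of $\pO$. To our knowledge, \eqref{eq:CKL} is the best result available for this problem. It leaves three questions open. Is convexity needed? What is the optimal bound when the averaged curvature is at most $1$, a value that no disk has? And does the averaged mean curvature control the eigenvalue in higher dimensions? We answer the first two questions completely, and the third in dimension three.

The third question is related to upper bounds for capacities, which control the first exterior Steklov eigenvalue by an observation of Payne \cite{P56}; see also \cite{X23}. Such bounds have been derived from the inverse mean curvature flow by Bray and Miao \cite{BM08} and Freire and Schwartz \cite{FS14}, and in hyperbolic space in \cite{LLX23,JWX26}. The energies in these works have no zeroth-order term, so they correspond to the eigenvalue $0$. Here we need a sharp bound at every energy below the essential spectrum.

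\subsection{The operator and its lowest spectral point}
Let $\HH^n$, $n\ge2$, be the hyperbolic space of curvature $-1$, and put $m:=n-1$. Throughout, $\Omega\subset\HH^n$ is a non-empty bounded open set with Lipschitz boundary, and $\Oe:=\HH^n\setminus\overline\Omega$. Neither set is assumed to be connected. We write $|\Omega|$ and $|\pO|$ for the volume and the perimeter, $\fint$ for an average, and $B_R$ for a geodesic ball of radius $R$. Riemannian measures are omitted from integrals.

For $\alpha\in\RR$, the Robin Laplacian in $L^2(\Oe)$ is the operator associated with the form $Q_\alpha$ below, and $\ev(\Oe)$ is the bottom of its spectrum:
\[
Q_\alpha[u]:=\int_{\Oe}|\nabla u|^2+\alpha\int_{\pO}u^2,\qquad
\ev(\Oe):=\inf_{u\in W^{1,2}(\Oe)\setminus\{0\}}\frac{Q_\alpha[u]}{\|u\|^2_{L^2(\Oe)}} .
\]
The spectrum of the Laplacian on $\HH^n$ starts at $m^2/4$ \cite{McK70}. Moving compactly supported trial functions away from $\Omega$ shows that $\ev(\Oe)\le m^2/4$. The critical boundary parameter is
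\[
\alpha_\star(\Oe):=\sup\{\alpha\in\RR\colon\ \ev(\Oe)<m^2/4\}.
\]

Our bounds are expressed through a one-dimensional problem. For $\kappa\ge0$ let
\begin{equation}\label{eq:Lambda}
J_\kappa(t):=\cosh t+\kappa\sinh t,\qquad
\Lambda_n(\alpha,\kappa):=\inf_{\psi\in C^1_c([0,\infty))\setminus\{0\}}
\frac{\int_0^\infty\psi'^2J_\kappa^m\dd t+\alpha\psi(0)^2}{\int_0^\infty\psi^2J_\kappa^m\dd t}.
\end{equation}
Since $J_{\coth R}(t)=\sinh(R+t)/\sinh R$, polar coordinates give
\[
\Lambda_n(\alpha,\coth R)=\ev(B_R^\ext).
\]
In the plane, $\kappa=1$ corresponds to a horocycle and $\kappa<1$ to a curve equidistant from a geodesic.

\subsection{Main results}
For $\Omega\subset\HH^2$ with Euler characteristic $\chi(\Omega)$ we set
\[
\overline\kappa(\Omega):=\frac{2\pi\chi(\Omega)+|\Omega|}{|\pO|}.
\]
For smooth $\Omega$ this is the average of the signed geodesic curvature of $\pO$.

\begin{ThmA}
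Let $\alpha\in\RR$ and $\kappa>0$.
\begin{enumerate}
\item[(i)] Every bounded Lipschitz open set $\Omega\subset\HH^2$ with $\overline\kappa(\Omega)\le\kappa$ satisfies
\[
\ev(\Oe)\le\Lambda_2(\alpha,\kappa).
\]
\item[(ii)] If $\Lambda_2(\alpha,\kappa)<\frac14$, equality holds if, and only if, $\Omega$ is a geodesic disk of radius $R$ with $\coth R=\kappa$.
\item[(iii)] The bound is optimal for all $\alpha$ and $\kappa$: it is the supremum of $\ev(\Oe)$ over the convex domains with $\overline\kappa(\Omega)=\kappa$.
\end{enumerate}
\end{ThmA}

For $\kappa>1$, item (i) extends \eqref{eq:CKL}, and with it the inequality $\alpha_\star(\Oe)\ge\alpha_\star(B_R^\ext)$, to all Lipschitz sets. For $\kappa<1$ it improves on \eqref{eq:CKL} even for convex sets, because $\Lambda_2(\alpha,\cdot)$ is strictly increasing while it is below $\frac14$.

As in \cite{PW61,KL20,CKL26}, the trial function depends only on the distance to $\Omega$. The eigenvalue may be positive, so an upper bound on the length of the parallel curves cannot simply be inserted into the Rayleigh quotient. We use a differential inequality for this length together with a Poincar\'e inequality on the half-line.

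\begin{Cor}
Let $\Omega\subset\HH^2$ be a bounded Lipschitz open set with $N$ components, and let $B$ be a geodesic disk with $|B|=|\Omega|/N$ or $|\partial B|=|\pO|/N$. Then $\ev(\Oe)\le\ev(B^\ext)$ for all $\alpha\in\RR$. If $\ev(B^\ext)<\frac14$, equality holds only if $\Omega$ is congruent to $B$.
\end{Cor}

For smooth (that is, $C^\infty$) $\Omega\subset\HH^n$, let $\nn$ be the outer unit normal and $\kappa_1,\dots,\kappa_m$ the principal curvatures, which are positive for balls. Put $H:=\frac1m\sum_i\kappa_i$ and $H_+:=\max\{H,0\}$. The central result of the paper is the following.

\begin{ThmB}
Let $\Omega\subset\HH^3$ be a bounded smooth open set with $\fint_{\pO}H_+\le\kappa$. Then, for all $\alpha\in\RR$,
\[
\ev(\Oe)\le\Lambda_3(\alpha,\kappa)=1-\big(\min\{\alpha+\kappa,0\}\big)^2 .
\]
If $\alpha<-\kappa$, equality holds if, and only if, $\Omega$ is a geodesic ball of radius $R$ with $\coth R=\kappa$. In particular, $\alpha_\star(\Oe)\ge-\fint_{\pO}H_+$, and $\ev(\Oe)\le\ev(B_R^\ext)$ whenever $\fint_{\pO}H_+\le\coth R$.
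\end{ThmB}

For convex or mean-convex sets the constraint is on the averaged mean curvature, exactly as in \eqref{eq:CKL}. The comparison of parallel surfaces fails here even for convex sets (Remark~\ref{rem:parallel}). Instead we use a trial function whose level sets move, approximately, with speed $1/(H+k)$ for a suitable constant $k>0$. It comes from a $p$-Laplace equation with $p$ close to $1$. This approximation is due to Moser \cite{M07} for the inverse mean curvature flow, and it was used to prove Minkowski inequalities by Agostiniani, Fogagnolo and Mazzieri \cite{AFM22}.

\begin{ThmC}
Let $n\ge4$ and let $\Omega\subset\HH^n$ be a bounded smooth open set. Then $\ev(\Oe)\le\ev(B_R^\ext)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\fint_{\pO}H_+^{n-1}\le\coth^{n-1}R$ and $\alpha\in\RR$.
\item[(ii)] $\fint_{\pO}H\le\coth R$, the set $\Omega$ is convex with all $\kappa_i\ge1$, and $\alpha\in\RR$.
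\item[(iii)] $\fint_{\pO}H\le\coth R$, the set $\Omega$ is strictly star-shaped with $H>0$, and $\alpha\ge-(n-2)\coth R$.
\end{enumerate}
In all three cases, $\alpha_\star(\Oe)\ge\alpha_\star(B_R^\ext)$.
\end{ThmC}

Theorem C falls short of the full analogue of Theorem B. For $n\ge4$ we do not know whether the restriction on $\alpha$ in (iii) can be dropped, even for convex sets.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:model} analyses the problem \eqref{eq:Lambda}. Theorems A, B and C are proved in Sections~\ref{sec:2d}, \ref{sec:3d} and~\ref{sec:nd}, respectively. Appendix~\ref{app:steiner} provides a Steiner-type inequality, and Appendix~\ref{app:p} constructs the auxiliary function used in dimension three.

\section{Preliminaries}\label{sec:prelim}

\subsection{Variation formulae}
Let $m\ge2$ and $H_2:=\binom m2^{-1}\sum_{i<j}\kappa_i\kappa_j$, so that $H_2\le H^2$. If closed hypersurfaces $\Sigma_t\subset\HH^n$ move with outer normal speed $F$, then
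\begin{equation}\label{eq:var}
\frac{\mathrm d}{\mathrm dt}|\Sigma_t|=m\int_{\Sigma_t}HF,\qquad
\frac{\mathrm d}{\mathrm dt}\int_{\Sigma_t}H=\int_{\Sigma_t}\big((m-1)H_2+1\big)F .
\end{equation}

\subsection{Disconnected exteriors}
\begin{Lemma}\label{lem:hole}
If $\Oe$ is disconnected and $\alpha<0$, then $\ev(\Oe)<-\alpha^2$.
\end{Lemma}
\begin{proof}
Let $U$ be a bounded component of $\Oe$, and let $\beta$ be a Busemann function, so that $|\nabla\beta|=1$ and $\Delta\beta=m$. Put $u:=e^{|\alpha|\beta}$ on $U$ and $u:=0$ elsewhere. Then
\[
\int_{\partial U}u^2\ge\int_U\Div(u^2\nabla\beta)=(2|\alpha|+m)\int_Uu^2 .
\]
Hence $Q_\alpha[u]\le-(\alpha^2+m|\alpha|)\int_Uu^2$.
\end{proof}

\section{The one-dimensional spectral problem}\label{sec:model}

\subsection{The ground state}
Write $J=J_\kappa$ and $h:=J'/J$. Then $h(0)=\kappa$ and $h'=1-h^2=(1-\kappa^2)/J^2$. The substitution $\phi=J^{m/2}\psi$ turns the denominator in \eqref{eq:Lambda} into $\int_0^\infty\phi^2$ and the numerator into
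\begin{equation}\label{eq:schr}
\int_0^\infty\Big[\phi'^2+\Big(\frac{m^2}4+\frac{m(m-2)}4\,\frac{\kappa^2-1}{J^2}\Big)\phi^2\Big]\dd t+\Big(\alpha+\frac{m\kappa}2\Big)\phi(0)^2 .
\end{equation}
It follows that $\Lambda_n$ is continuous and at most $m^2/4$. For $m=2$ we obtain the formula for $\Lambda_3$ in Theorem B. For $m=1$ and $\kappa=0$ the potential is at least $\frac14$, so
\begin{equation}\label{eq:poinc}
\Lambda_2(\alpha,0)\ge\tfrac14-\big(\min\{\alpha,0\}\big)^2;\quad\text{in particular,}\quad
\int_0^\infty\psi'^2\cosh t\dd t\ge\frac14\int_0^\infty\psi^2\cosh t\dd t .
\end{equation}
By a cut-off argument, the last inequality holds whenever both integrals are finite.

The upper bounds in Theorems A--C are trivial when $\Lambda_n(\alpha,\kappa)=m^2/4$. We may therefore assume that
\begin{equation}\label{eq:standing}
\lambda:=\Lambda_n(\alpha,\kappa)=\frac{m^2}4-k^2\quad\text{with }k>0 .
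\end{equation}
Put $c:=\frac m2+k$, so that $\lambda=c(m-c)$. The potential in \eqref{eq:schr} converges exponentially to $m^2/4$. Hence $\lambda$ is an eigenvalue, with a positive eigenfunction $\varphi$ such that
\[
-\varphi''-mh\varphi'=\lambda\varphi,\qquad\varphi(0)=1,\qquad\varphi'(0)=\alpha,\qquad|\varphi|+|\varphi'|=O(e^{-ct}).
\]
We set $G:=\varphi'^2-\lambda\varphi^2$. Integration by parts gives
\begin{equation}\label{eq:G}
\int_0^\infty GJ^m\dd t=-\alpha .
\end{equation}
Let $\rho$ be the distance to $\overline\Omega$. Then $\varphi\circ\rho\in W^{1,2}(\Oe)$ and
\begin{equation}\label{eq:trial}
Q_\alpha[\varphi\circ\rho]-\lambda\|\varphi\circ\rho\|^2_{L^2(\Oe)}=\int_{\Oe}G(\rho)+\alpha|\pO|=:I(\Omega).
\end{equation}

\subsection{The exterior of a ball}
\begin{Lemma}\label{lem:ball}
Assume \eqref{eq:standing} with $\kappa>1$, and put $\omega:=-\varphi'/\varphi$.
\begin{enumerate}
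\item[(i)] We have $\omega\ge c$. In particular, $\alpha<0$ and $G>0$.
\item[(ii)] If $m\ge3$ and $\lambda\ge m-1$, then $c\le m-1$ and $ch\le\omega\le(m-1)h$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathcal Ly:=-y''-mhy'-\lambda y$. If $y>0$ and $|y|+|y'|=O(e^{-ct})$, then differentiating the Wronskian of $y$ and $\varphi$ gives
\[
\big[J^my\varphi\,(\omega+y'/y)\big](t)=\int_t^\infty J^m\varphi\,\mathcal Ly .
\]
Since $h>1$, we have $\mathcal Le^{-ct}=mc(h-1)e^{-ct}\ge0$. This proves (i), because $c^2>\lambda$.

In (ii), the inequalities $c(m-c)\ge m-1$ and $c>m/2$ give $c\le m-1$. The bounds on $\omega$ follow from
\[
\mathcal LJ^{-c}=c(m-1-c)(h^2-1)J^{-c}\ge0,\qquad\mathcal LJ^{1-m}=(m-1-\lambda)J^{1-m}\le0.\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:comp}
Let $\kappa>1$. If $\Omega$ is disconnected and one of its components $\Omega_1$ satisfies $I(\Omega_1)\le0$, then $\ev(\Oe)<\lambda$. Indeed, restrict the trial function of $\Omega_1$ to $\Oe$. This removes a positive part of the integral in \eqref{eq:trial} and adds a negative boundary term.
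\end{Remark}

\subsection{The planar case}
For $\kappa\le1$ we replace the positivity of $G$ by a weaker property, which holds for all $\kappa$.

\begin{Lemma}\label{lem:Y}
Let $n=2$, assume \eqref{eq:standing}, and put $Y(s):=\int_s^\infty G(t)\sinh(t-s)\dd t$. Then $Y$ and $Y'$ are $O(e^{-(1+2k)s})$, and
\[
Y''-Y=G,\qquad Y'<0<Y,\qquad-Y'(0)+\kappa Y(0)=-\alpha .
\]
Moreover, $\Lambda_2(\alpha,\kappa')<\lambda$ for $0\le\kappa'<\kappa$, and we have $\alpha<0$, $\lambda\ge\frac14-\alpha^2$ and $\varphi'<0$.
\end{Lemma}
\begin{proof}
The decay and the two identities follow from the definition and \eqref{eq:G}. Applying \eqref{eq:poinc} to $\varphi(s+\cdot)$, we get
\[
-Y'(s)=\int_s^\infty G(t)\cosh(t-s)\dd t\ge k^2\int_s^\infty\varphi(t)^2\cosh(t-s)\dd t>0 .
\]
As $Y$ vanishes at infinity, $Y>0$.

For $\kappa'<\kappa$ we have $\int_0^\infty GJ_{\kappa'}\dd t+\alpha=(\kappa'-\kappa)Y(0)<0$, so $\Lambda_2(\alpha,\kappa')<\lambda$. Thus $\lambda\ge\Lambda_2(\alpha,0)$, and \eqref{eq:poinc} gives $\alpha<0$ and $\lambda\ge\frac14-\alpha^2$.

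Finally, $(J\varphi')'=-\lambda J\varphi$. If $\lambda\ge0$, then $J\varphi'\le\alpha<0$. If $\lambda<0$, then $c>1$ and $J\varphi'$ increases strictly to $0$.
\end{proof}

In particular, $\Lambda_2(\alpha,\cdot)$ is non-decreasing for every $\alpha\in\RR$.

\section{Main result in the plane}\label{sec:2d}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: the inequality.} Assume \eqref{eq:standing}. If $\Oe$ is disconnected, then $\ev(\Oe)<-\alpha^2<\lambda$ by Lemmas~\ref{lem:hole} and~\ref{lem:Y}. So let $\Oe$ be connected. The components of $\Omega$ are then simply connected, and their number $N$ equals $\chi(\Omega)$.

Let $V(t):=|\{\rho\le t\}|$, where the set includes $\Omega$. By Lemma~\ref{lem:steiner}, $L:=V'$ has locally bounded variation, $L(0+)=|\pO|$, $L=O(e^t)$, and $\mathrm dL\le(V+2\pi N)\dd t$ as measures on $(0,\infty)$. Since $-Y'>0$, two integrations by parts give
\begin{align*}
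\int_0^\infty Y''L\dd t&=-Y'(0)|\pO|-\int_{(0,\infty)}Y'\dd L\\
&\le-Y'(0)|\pO|-\int_0^\infty Y'\,(V+2\pi N)\dd t\\
&=-Y'(0)|\pO|+Y(0)\big(|\Omega|+2\pi N\big)+\int_0^\infty YL\dd t .
\end{align*}
As $\int_{\Oe}G(\rho)=\int_0^\infty(Y''-Y)L\dd t$, we conclude that
\begin{equation}\label{eq:I2}
I(\Omega)\le|\pO|\big(-Y'(0)+\overline\kappa(\Omega)Y(0)+\alpha\big)=|\pO|\,\big(\overline\kappa(\Omega)-\kappa\big)Y(0)\le0 .
\end{equation}
In view of \eqref{eq:trial}, this proves (i).

\smallskip
\noindent\emph{Step 2: equality.} Suppose that $\ev(\Oe)=\lambda<\frac14$. By Step~1, $\Oe$ is connected and $u=\varphi\circ\rho$ minimises the Rayleigh quotient. Hence $u$ is smooth and $-\Delta u=\lambda u$ in $\Oe$. Since $\varphi'<0$, the function $\rho$ is smooth there, with $|\nabla\rho|=1$ and $\Delta\rho=h(\rho)$.

The flow of $\nabla\rho$ runs along geodesics and identifies $\Oe$ with $\{\rho=1\}\times(0,\infty)$. Thus $\{\rho=1\}$ is a connected closed curve of constant curvature $h(1)>0$, that is, a circle. The level sets $\{\rho=t\}$ are then concentric circles of radii $R+t$ with $\coth(R+t)=h(t)$. Therefore $\Omega$ is a disk and $\coth R=\kappa$. The converse is clear.

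\smallskip
\noindent\emph{Step 3: optimality.} For $\kappa>1$ the bound is attained by a disk. Let $\kappa\le1$, and choose $b>0$ with $\tanh b<\kappa$. Let $\Omega$ be the open $b$-neighbourhood of a geodesic segment of length $\ell$. It is convex, its $C^{1,1}$ boundary consists of arcs of curvature $\tanh b$ and $\coth b$, and
\[
\overline\kappa(\Omega)=\frac{\ell\sinh b+\pi\cosh b}{\ell\cosh b+\pi\sinh b}.
\]
This quotient runs from $\coth b$ to $\tanh b$ as $\ell$ runs from $0$ to $\infty$, so it equals $\kappa$ for some $\ell$.

The outer normal rays cover $\Oe$ simply, with Jacobian $J_{\tanh b}$ or $J_{\coth b}$. Dropping the tangential derivative and using \eqref{eq:Lambda} on each ray, we obtain
\[
\ev(\Oe)\ge\min\{\Lambda_2(\alpha,\tanh b),\Lambda_2(\alpha,\coth b)\}=\Lambda_2(\alpha,\tanh b).
\]
Letting $\tanh b\uparrow\kappa$ proves (iii).
\end{proof}

\begin{proof}[Proof of the Corollary]
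Let $R$ be the radius of $B$ and $\kappa:=\coth R$. As above, we may assume \eqref{eq:standing} and that $\Oe$ is connected. Some component $\Omega_1$ has $|\Omega_1|\ge|B|$ or $|\pO_1|\ge|\partial B|$. By the isoperimetric inequality $(2\pi+|\Omega_1|)^2\le4\pi^2+|\pO_1|^2$, we have $|\pO_1|\ge|\partial B|=2\pi\sinh R$ in both cases, and
\[
\overline\kappa(\Omega_1)^2\le1+4\pi^2/|\pO_1|^2\le\kappa^2 .
\]
If $N=1$, apply Theorem A. If $N>1$, then \eqref{eq:I2} for $\Omega_1$ and Remark~\ref{rem:comp} give strict inequality.
\end{proof}

\section{Main result in dimension three}\label{sec:3d}

\subsection{A capacitary inequality}
Let $\Omega\subset\HH^3$ be smooth, let $k>0$ and $\lambda=1-k^2$. Define
\[
E[u]:=\int_{\Oe}\big(|\nabla u|^2-\lambda u^2\big),\qquad
\cC_k(\Omega):=\inf\big\{E[u]\colon u\in W^{1,2}(\Oe),\ u|_{\pO}=1\big\}.
\]
A function with constant trace extends by that constant to $\Omega$. As the spectrum of $\HH^3$ starts at $1$, such a function satisfies $\int_{\Oe}|\nabla u|^2\ge\int_{\Oe}u^2$, and hence
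\begin{equation}\label{eq:coerc}
E[u]\ge\tfrac12\min\{1,k^2\}\,\|u\|^2_{W^{1,2}(\Oe)} .
\end{equation}
In particular, $E$ is coercive on $W^{1,2}_0(\Oe)$, so the infimum is attained.

\begin{Proposition}\label{prop:cap}
For every bounded smooth open set $\Omega\subset\HH^3$ and every $k>0$,
\[
\cC_k(\Omega)\le\int_{\pO}(k+H_+).
\]
\end{Proposition}

\begin{proof}
Let $0<\delta\le\frac12$. The letter $C$ denotes constants that depend on $k$ and $\Omega$ but not on $\delta$.

\smallskip
\noindent\emph{Step 1: the trial function.} Lemma~\ref{lem:p} provides a function $f\ge0$ in $C^1(\overline{\Oe})$, vanishing on $\pO$, which is a weak solution of
\begin{equation}\label{eq:f}
\Div\big(w^{\delta-1}\nabla f\big)=2\big(w^{1+\delta}-k^{1+\delta}\big),\qquad w:=|\nabla f| .
\end{equation}
It is smooth up to the boundary on $\{w>0\}$. Moreover, $w$ is bounded, $\nabla^2f$ is bounded on $\{w\ge k\}$, and $e^{-2f}$ is integrable; these three bounds may depend on $\delta$. Thus $u:=e^{-f}$ is admissible for $\cC_k(\Omega)$.

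For a vector field $Z$ put
\[
\cD[Z]:=\Div Z-2Z\cdot\nabla f+w^2-\lambda,
\]
so that
\begin{equation}\label{eq:D}
|\nabla u|^2-\lambda u^2=u^2\,\cD[Z]-\Div(u^2Z).
\end{equation}
We shall construct $Z$ such that
\begin{equation}\label{eq:goal}
\cD[Z]\le C\delta(1+w^2)\ \text{ in }\Oe,\qquad Z\cdot\nn\le k+H_++C\delta\ \text{ on }\pO .
\end{equation}

On $\{w>0\}$ let $\nu:=\nabla f/w$ and $w_\nu:=\nu\cdot\nabla w$. Let $H=\frac12\Div\nu$ and $\kappa_1,\kappa_2$ be the curvatures of the level sets of $f$. At points of $\pO$ with $w>0$ we have $\nu=\nn$, so this notation is consistent. Set
\[
a:=(w/k)^\delta,\qquad z:=w-k/a,\qquad y:=H-z .
\]
Equation \eqref{eq:f} reads $\Div(a\nu)=2(aw-k)$. On $\{w>0\}$ this is equivalent to
\begin{equation}\label{eq:wnu}
\delta\,w_\nu=-2wy .
\end{equation}

\smallskip
\noindent\emph{Step 2: small gradients.} The field $Z_0:=ka\nu$, extended by zero to $\{w=0\}$, is continuous and has weak divergence $2k(aw-k)$. Hence
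\begin{equation}\label{eq:Z0}
\cD[Z_0]=w^2-k^2-1\le C\delta\qquad\text{on }\{w\le k+\delta^2\}.
\end{equation}

\smallskip
\noindent\emph{Step 3: large gradients.} We have $\nabla_\nu\nu=\nabla^Tw/w$, where $\nabla^T$ is the part of the gradient orthogonal to $\nu$. Let $T:=H\nu-\frac12\nabla_\nu\nu$. The Ricci identity and $\operatorname{Ric}(\nu,\nu)=-2$ give
\[
\Div T=\tfrac12\big((\Div\nu)^2-\kappa_1^2-\kappa_2^2+2\big)=\kappa_1\kappa_2+1\le H^2+1 .
\]
On $\{w\ge k\}$ define
\[
\eta:=w-k-k\log(w/k),\qquad b:=k-\delta\eta,\qquad Z_1:=b\nu+aT .
\]
As functions of $w$, these satisfy $a'=\delta a/w$ and $b'=-\delta(w-k)/w$. By \eqref{eq:wnu},
\begin{align*}
\Div Z_1&=b'w_\nu+2bH+a'\Big(Hw_\nu-\frac{|\nabla^Tw|^2}{2w}\Big)+a\Div T\\
&\le2(w-k)y+2bH-2aHy+a(H^2+1).
\end{align*}
We insert $Z_1\cdot\nabla f=w(b+aH)$ and $ay=aH-aw+k$, and obtain
\[
\cD[Z_1]\le-aH^2+2(w-k-\delta\eta)H-2(w-k)z+(w-k)^2+a-1+2\delta\eta w .
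\]
For $w\ge k$ we have $a\ge1$, $z\ge w-k$ and $0\le\eta\le w-k$. The first two terms therefore add up to at most $(w-k)^2$, and the third is at most $-2(w-k)^2$. Since $a-1\le\delta w/k$, we arrive at
\begin{equation}\label{eq:Z1}
\cD[Z_1]\le\delta w/k+2\delta w^2\qquad\text{on }\{w\ge k\}.
\end{equation}

\smallskip
\noindent\emph{Step 4: gluing.} Choose a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,k]$, $\zeta=1$ on $[k+\delta^2,\infty)$ and $0\le\zeta'\le2\delta^{-2}$. Put
\[
Z:=Z_0+\zeta(w)(Z_1-Z_0).
\]
The second summand, extended by zero, is smooth on $\overline{\Oe}$. So $Z$ is bounded and continuous, its weak divergence is continuous, and
\[
\cD[Z]=(1-\zeta)\cD[Z_0]+\zeta\,\cD[Z_1]+\zeta'\,(Z_1-Z_0)\cdot\nabla w .
\]
The last term is supported in $\{k\le w\le k+\delta^2\}$. On this set the quantity
\[
\tau:=b+az-ka=a(w-k)-\delta\eta
\]
lies in $[0,a\delta^2]$, and \eqref{eq:wnu} gives
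\[
(Z_1-Z_0)\cdot\nabla w=(\tau+ay)w_\nu-\frac{a|\nabla^Tw|^2}{2w}
\le-\frac{2w}\delta(\tau+ay)y\le\frac{w\tau^2}{2a\delta}\le\frac{aw\delta^3}2 .
\]
Thus the last term is at most $C\delta$. Together with \eqref{eq:Z0} and \eqref{eq:Z1}, this proves the first inequality in \eqref{eq:goal}.

On $\pO$ we have $Z_0\cdot\nn=ka\le k+C\delta$ where $w\le k+\delta^2$. Where $w\ge k$, convexity of $a$ in $\delta$ gives $a-1\le2\delta\sqrt{w/k}$, so
\[
Z_1\cdot\nn=k-\delta\eta+aH\le k+H_++\delta\Big(2\sqrt{w/k}\,\max_{\pO}H_+-\eta\Big).
\]
The bracket is bounded above uniformly in $w\ge k$, because $\eta$ grows linearly. This proves the second inequality in \eqref{eq:goal}.

\smallskip
\noindent\emph{Step 5: integration.} Multiply \eqref{eq:D} by non-negative, compactly supported, $1$-Lipschitz cut-off functions that equal $1$ near $\pO$ and increase to $1$. Apply the divergence theorem and \eqref{eq:goal}. Since $u^2Z$ is integrable, the terms containing the gradient of the cut-off vanish in the limit, and we get
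\[
E[u]\le\int_{\pO}(k+H_+)+C\delta+C\delta\,\|u\|^2_{W^{1,2}(\Oe)} .
\]
By \eqref{eq:coerc}, for small $\delta$ this implies
\[
(1-C\delta)\,\cC_k(\Omega)\le(1-C\delta)E[u]\le\int_{\pO}(k+H_+)+C\delta .
\]
It remains to let $\delta\to0$.
\end{proof}

\subsection{The eigenvalue inequality}
\begin{proof}[Proof of Theorem B]
We may assume that $k:=-\alpha-\kappa>0$. Let $\lambda=1-k^2$, and let $u_0$ be the minimiser for $\cC_k(\Omega)$. By Proposition~\ref{prop:cap},
\begin{equation}\label{eq:B}
Q_\alpha[u_0]-\lambda\|u_0\|^2_{L^2(\Oe)}=\cC_k(\Omega)+\alpha|\pO|\le\int_{\pO}(H_+-\kappa)\le0 .
\end{equation}
Hence $\ev(\Oe)\le\lambda$, with equality for the ball with $\coth R=\kappa$.

Conversely, suppose that $\ev(\Oe)=\lambda$. Since $\lambda>-\alpha^2$, the set $\Oe$ is connected by Lemma~\ref{lem:hole}. Thus $\Oe$ lies on the unbounded side of each component of $\pO$. On each component we then have $H>0$ at a point farthest from a fixed origin. In particular, $\kappa>0$.

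Equality holds throughout \eqref{eq:B}, which has three consequences. First, $\fint_{\pO}H_+=\kappa$. Second, $u_0$ is a Robin ground state, so $|\nabla u_0|=|\alpha|$ on $\pO$. Third, $\Omega$ maximises $\cC_k(\Omega)-\int_{\pO}(k+H_+)$ among smooth sets.

Deform $\pO$ with a smooth normal speed $F$ compactly supported in $\{H>0\}$. By Hadamard's formula, the derivative of $\cC_k$ is $\int_{\pO}(|\nabla u_0|^2+\lambda)F$. By \eqref{eq:var}, the derivative of $\int_{\pO}(k+H_+)$ is $\int_{\pO}(2kH+\kappa_1\kappa_2+1)F$. The two agree for all such $F$, so
\[
(\kappa+k)^2=\alpha^2=(\kappa_1+k)(\kappa_2+k)\le(H+k)^2\qquad\text{on }\{H>0\}.
\]
Therefore $\{H>0\}=\{H\ge\kappa\}$. This set is open and closed in $\pO$ and meets every component, so it is all of $\pO$. As the average of $H$ is $\kappa$, we get $H\equiv\kappa$, and then $\kappa_1\equiv\kappa_2\equiv\kappa$. Hence $\Omega$ is a disjoint union of balls with $\coth R=\kappa$. By Remark~\ref{rem:comp} there is only one ball.
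\end{proof}

\begin{Remark}\label{rem:parallel}
Let $\Omega\subset\HH^3$ be smooth and convex with $\fint_{\pO}H=\kappa$. By the Steiner and Gauss--Bonnet formulae, its parallel surfaces satisfy
\[
\frac{|\{\rho=t\}|}{|\pO|}=J_\kappa(t)^2+\Big(1+\frac{4\pi}{|\pO|}-\kappa^2\Big)\sinh^2t .
\]
For thin neighbourhoods of large totally geodesic disks the bracket is close to $1-\pi^2/16>0$. This is the known counterexample to Santal\'o's conjectured Minkowski inequality; see \cite{H26}. So the comparison of parallel surfaces cannot prove Theorem B, even for convex sets.
\end{Remark}

\section{Higher dimensions}\label{sec:nd}

\begin{proof}[Proof of Theorem C]
Let $\kappa=\coth R$ and assume \eqref{eq:standing}. Recall that $G>0$ by Lemma~\ref{lem:ball}.

\smallskip
\noindent\emph{Case} (i). We argue as Heintze and Karcher \cite{HK78}. Every point of $\Oe$ lies on a normal geodesic that minimises the distance to $\pO$. As long as the geodesic minimises, all factors of the Jacobian $\prod_i(\cosh t+\kappa_i\sinh t)$ are non-negative. The arithmetic-geometric mean inequality and the triangle inequality in $L^m(\pO)$ give
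\[
\int_{\Oe}G(\rho)\le\int_0^\infty G(t)\int_{\pO}(\cosh t+H_+\sinh t)^m\dd t\le|\pO|\int_0^\infty GJ^m\dd t .
\]
Hence $I(\Omega)\le0$ by \eqref{eq:G}.

\smallskip
\noindent\emph{Case} (ii). The hypersurfaces $\Sigma_t=\{\rho=t\}$ are smooth and have principal curvatures at least $1$, so their Ricci curvature is non-negative. A closed connected hypersurface of a space form with non-negative Ricci curvature satisfies the inequality of Perez \cite{Pe11} (see \cite{CZ12}),
\[
\int_{\Sigma}\Big(H-\fint_\Sigma H\Big)^2\le\int_\Sigma(H^2-H_2),\qquad\text{that is,}\qquad\fint_\Sigma H_2\le\Big(\fint_\Sigma H\Big)^2 .
\]
By \eqref{eq:var}, the function $g(t):=(|\Sigma_t|/|\pO|)^{1/m}$ therefore satisfies $g''\le g$, $g(0)=1$ and $g'(0)\le\kappa$. Thus $g\le J$, and again $I(\Omega)\le0$.

\smallskip
\noindent\emph{Case} (iii). For $\alpha=-(m-1)\kappa$ the function $J^{1-m}$ is a positive eigenfunction of \eqref{eq:Lambda}, hence the ground state, and its eigenvalue is $m-1<m^2/4$. By monotonicity in $\alpha$, our hypothesis gives $\lambda\ge m-1$.

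By Gerhardt's theorem \cite{G11}, the inverse mean curvature flow starting from $\pO$ exists for all times and foliates $\Oe$, and its principal curvatures tend to $1$. Reparametrise time so that the leaves $\Sigma_t$ move with speed $h(t)/H$. Then $|\Sigma_t|=|\pO|J(t)^m$. Put
\[
X(t):=\fint_{\Sigma_t}\frac Hh-1,\qquad P(t):=\fint_{\Sigma_t}\Big(\frac Hh+\frac hH-2\Big)\ge0 ,
\]
so that $X(0)\le0$ and $\fint_{\Sigma_t}h/H=1-X+P$. From \eqref{eq:var} and $H_2\le H^2$ we get
\[
\big(J^mh(1+X)\big)'\le J^m\big((m-1)h^2(1+X)+1-X+P\big).
\]
Since $(J^mh)'=J^m((m-1)h^2+1)$, this means $hX'+2X\le P$. As $P\ge0$, also $hX_+'+2X_+\le P$ almost everywhere, and $X_+(0)=0$.

Define $u\in W^{1,2}(\Oe)$ by $u=\varphi(t)$ on $\Sigma_t$. The co-area formula, \eqref{eq:G} and an integration by parts yield
\begin{align*}
\frac{Q_\alpha[u]-\lambda\|u\|^2_{L^2(\Oe)}}{|\pO|}
&=\int_0^\infty J^m\varphi^2\big[(\omega^2+\lambda)X-\lambda P\big]\dd t\\
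&\le\int_0^\infty J^m\varphi^2\big[(\omega^2-\lambda)X_+-\lambda hX_+'\big]\dd t
=\int_0^\infty J^m\varphi^2h^2\,q(\omega/h)\,X_+\dd t ,
\end{align*}
where $q(x):=x^2-2\lambda x+(m-1)\lambda$. By Lemma~\ref{lem:ball}, $\omega/h\in[c,m-1]$. The convex function $q$ is non-positive on this interval, because
\[
q(c)=c(2c-m)(c-m+1)\le0,\qquad q(m-1)=(m-1)(m-1-\lambda)\le0 .
\]
Hence $\ev(\Oe)\le\lambda$.

\smallskip
Finally, $\Lambda_n(-(m-1)\kappa,\kappa)<m^2/4$ implies $\alpha_\star(B_R^\ext)>-(m-1)\kappa$. In all three cases the eigenvalue inequality thus holds for $\alpha$ slightly below $\alpha_\star(B_R^\ext)$. This gives the inequality between the critical parameters.
\end{proof}

\appendix

\section{A Steiner-type inequality}\label{app:steiner}
Inequalities of the following kind go back to Sz.-Nagy \cite{SzN59} and Hartman \cite{H64}. We include a proof that covers disconnected Lipschitz sets.

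\begin{Lemma}\label{lem:steiner}
Let $\Omega\subset\HH^2$ be a bounded Lipschitz open set with $N$ components, and let $V(t):=|\{\rho\le t\}|$. Then $V$ is locally Lipschitz on $[0,\infty)$, and $L:=V'$ has locally bounded variation. Moreover,
\[
\mathrm dL\le(V+2\pi N)\dd t\ \text{ on }(0,\infty),\qquad L(0+)=|\pO|,\qquad L=O(e^t).
\]
\end{Lemma}
\begin{proof}
Let $S\subset\overline\Omega$ be a finite $\varepsilon$-net, and let $S_t$ be the union of the closed disks of radius $t>\varepsilon$ centred at the points of $S$. Each component of $S_t$ contains a component of $\Omega$, so $S_t$ has at most $N$ components. The length $\ell(t)$ of $\partial S_t$ is continuous in $t$ and is the derivative of $|S_t|$.

For all but finitely many $t$, no two of the circles are tangent and no three are concurrent. Then $\partial S_t$ consists of circular arcs that meet at re-entrant corners, where the normals form angles $\theta_i\in(0,\pi)$. The velocity of a corner has component $1$ along both normals, so the corner shortens each adjacent arc at the rate $\tan(\theta_i/2)$. By the Gauss--Bonnet theorem,
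\[
\ell'=\ell\coth t-\sum_i2\tan\frac{\theta_i}2\le\ell\coth t-\sum_i\theta_i=2\pi\chi(S_t)+|S_t|\le2\pi N+|S_t| .
\]
Since $V(t-\varepsilon)\le|S_t|\le V(t)$, letting $\varepsilon\to0$ gives $V''\le V+2\pi N$ in the sense of distributions on $(0,\infty)$. So the continuous function $V$ is the sum of a concave function and a $C^2$ function on $[0,\infty)$.

Consequently, $L(0+)=\lim_{t\downarrow0}(V(t)-V(0))/t$. This is the outer Minkowski content of $\Omega$, which equals the perimeter for Lipschitz sets \cite{ACV08}; that statement is local, so it carries over to the conformal disk model. Finally, $V=O(e^t)$ and $0\le L(t)\le|\pO|+\int_0^t(V+2\pi N)$.
\end{proof}

\section{An auxiliary quasilinear problem}\label{app:p}

\begin{Lemma}\label{lem:p}
Let $\Omega\subset\HH^3$ be a bounded smooth open set, $k>0$ and $0<\delta\le\frac12$. Then \eqref{eq:f} has a weak solution $f\in C^1(\overline{\Oe})$ with $f\ge0$ and $f|_{\pO}=0$, such that
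\begin{enumerate}
\item[(i)] $w=|\nabla f|$ is bounded, $f$ is smooth up to the boundary on $\{w>0\}$, and $\nabla^2f$ is bounded on $\{w\ge k\}$;
\item[(ii)] $e^{-2f}\in L^1(\Oe)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $p:=1+\delta$, $\gamma:=2/\delta$ and $\mu:=2k^p\gamma^\delta$. Let $v$ minimise the strictly convex functional $\int_{\Oe}(|\nabla v|^p+\mu|v|^p)$ among functions in $W^{1,p}(\Oe)$ with trace $1$. Then $0\le v\le1$ by truncation, and
\begin{equation}\label{eq:v}
\Delta_pv:=\Div(|\nabla v|^{p-2}\nabla v)=\mu v^{p-1}.
\end{equation}
Bounded non-negative solutions of \eqref{eq:v} satisfy the Harnack inequality \cite{Tr67} and interior $C^{1,\beta}$ estimates \cite{To84}. For smooth Dirichlet data they are $C^{1,\beta}$ up to the boundary \cite{L88}. In particular, $v>0$. For $f:=-\gamma^{-1}\log v$ we have
\begin{equation}\label{eq:vf}
\Delta_pv=(\gamma v)^\delta\big(2|\nabla f|^p-\Delta_pf\big),
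\end{equation}
so \eqref{eq:v} is equivalent to \eqref{eq:f}.

(i) Equation \eqref{eq:v} is homogeneous in $v$ and invariant under isometries. Apply the Harnack inequality and the interior estimates to $v/v(x)$ on unit balls centred at points $x$ far from $\Omega$, and use compactness near $\Omega$. It follows that $\nabla f$ is bounded and uniformly H\"older continuous. Each point of $\{w\ge k\}$ thus has a neighbourhood of fixed size on which $w\ge k/2$. Wherever $w$ is bounded away from zero, \eqref{eq:f} is uniformly elliptic with smooth structure, and Schauder theory gives the remaining claims.

(ii) Let $r$ be the distance to a fixed point, and let $\overline\Omega\subset\{r<r_0\}$. Define $\sigma>1$ by $\sigma^\delta(\sigma-1)=k^p$, and put $f_0:=\sigma(r-r_0)$. Then
\[
\Delta_pf_0=2\sigma^\delta\coth r\ge2(\sigma^p-k^p).
\]
By \eqref{eq:vf}, $v_0:=e^{-\gamma f_0}\in W^{1,p}(\{r>r_0\})$ is a supersolution of \eqref{eq:v}, and $v\le1=v_0$ on $\{r=r_0\}$. Testing with $(v-v_0)_+$ gives $v\le v_0$ on $\{r>r_0\}$. So $e^{-2f}\le e^{-2\sigma(r-r_0)}$ there, which is integrable because $\sigma>1$.
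\end{proof}

\begin{thebibliography}{99}
\bibitem{AFM22} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, Minkowski inequalities via nonlinear potential theory, \emph{Arch. Ration. Mech. Anal.} \textbf{244} (2022), 51--85.
\bibitem{ACV08} L.~Ambrosio, A.~Colesanti and E.~Villa, Outer Minkowski content for some classes of closed sets, \emph{Math. Ann.} \textbf{342} (2008), 727--748.
\bibitem{BM08} H.~Bray and P.~Miao, On the capacity of surfaces in manifolds with nonnegative scalar curvature, \emph{Invent. Math.} \textbf{172} (2008), 459--475.
\bibitem{CKL26} A.~Celentano, D.~Krej\v{c}i\v{r}\'ik and V.~Lotoreichik, Optimisation of the lowest Robin eigenvalue in exterior domains of the hyperbolic plane, arXiv:2601.10280.
\bibitem{CL26} D.~Chen and S.~Li, Sharp estimates for the Robin Laplacian under a perimeter constraint in hyperbolic space, arXiv:2602.07510.
\bibitem{CZ12} X.~Cheng and D.~Zhou, Rigidity for nearly umbilical hypersurfaces in space forms, arXiv:1208.1786.
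\bibitem{FS14} A.~Freire and F.~Schwartz, Mass-capacity inequalities for conformally flat manifolds with boundary, \emph{Comm. Partial Differential Equations} \textbf{39} (2014), 98--119.
\bibitem{G11} C.~Gerhardt, Inverse curvature flows in hyperbolic space, \emph{J. Differential Geom.} \textbf{89} (2011), 487--527.
\bibitem{H64} P.~Hartman, Geodesic parallel coordinates in the large, \emph{Amer. J. Math.} \textbf{86} (1964), 705--727.
\bibitem{HK78} E.~Heintze and H.~Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{11} (1978), 451--470.
\bibitem{H26} F.~Hong, On Santal\'o's problem, arXiv:2606.01771.
\bibitem{JWX26} X.~Jin, Y.~Wan and J.~Xiao, Sharp $p$-capacity estimates via quermassintegrals in hyperbolic space, arXiv:2608.17315.
\bibitem{KL18} D.~Krej\v{c}i\v{r}\'ik and V.~Lotoreichik, Optimisation of the lowest Robin eigenvalue in the exterior of a compact set, \emph{J. Convex Anal.} \textbf{25} (2018), 319--337.
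\bibitem{KL20} D.~Krej\v{c}i\v{r}\'ik and V.~Lotoreichik, Optimisation of the lowest Robin eigenvalue in the exterior of a compact set, II: non-convex domains and higher dimensions, \emph{Potential Anal.} \textbf{52} (2020), 601--614.
\bibitem{KL26} D.~Krej\v{c}i\v{r}\'ik and V.~Lotoreichik, Optimization of the second Robin eigenvalue on a planar exterior domain under fixed area constraint, arXiv:2610.34320.
\bibitem{LLX23} H.~Li, R.~Li and C.~Xiong, Sharp upper bounds for the capacity in the hyperbolic and Euclidean spaces, arXiv:2306.09009.
\bibitem{L88} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} \textbf{12} (1988), 1203--1219.
\bibitem{McK70} H.~P.~McKean, An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature, \emph{J. Differential Geom.} \textbf{4} (1970), 359--366.
\bibitem{M07} R.~Moser, The inverse mean curvature flow and $p$-harmonic functions, \emph{J. Eur. Math. Soc.} \textbf{9} (2007), 77--83.
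\bibitem{P56} L.~E.~Payne, New isoperimetric inequalities for eigenvalues and other physical quantities, \emph{Comm. Pure Appl. Math.} \textbf{9} (1956), 531--542.
\bibitem{PW61} L.~E.~Payne and H.~F.~Weinberger, Some isoperimetric inequalities for membrane frequencies and torsional rigidity, \emph{J. Math. Anal. Appl.} \textbf{2} (1961), 210--216.
\bibitem{Pe11} D.~Perez, \emph{On nearly umbilical hypersurfaces}, Ph.D. thesis, Universit\"at Z\"urich, 2011.
\bibitem{SzN59} B.~Sz.-Nagy, \"Uber Parallelmengen nichtkonvexer ebener Bereiche, \emph{Acta Sci. Math. (Szeged)} \textbf{20} (1959), 36--47.
\bibitem{To84} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} \textbf{51} (1984), 126--150.
\bibitem{Tr67} N.~S.~Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} \textbf{20} (1967), 721--747.
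\bibitem{X23} C.~Xiong, Sharp bounds for the first two eigenvalues of an exterior Steklov eigenvalue problem, arXiv:2304.11297.
\bibitem{Z26} L.~Zhao, An isoperimetric inequality for the first Robin eigenvalue with a negative boundary parameter, arXiv:2612.01460.
\end{thebibliography}

\end{document}
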